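\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[3]
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathbb A}
\newcommand{\B}{\mathbb B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fz}{\mathfrak z}
\newcommand{\tn}[1]{[\![#1]\!]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\ad}{ad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
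\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[An elastic body in an ideal fluid]{Well-posedness of the free boundary problem for an elastic body in an ideal fluid with sharp stability condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the motion of a 3-D nonlinearly elastic body in an incompressible inviscid fluid is locally well-posed when the slip velocity on the interface is below a critical speed. The deformation gradient is invertible up to the interface, and no Taylor sign condition, surface tension or viscosity is used. The critical speed is sharp. For a body that is isotropic at the interface, generic data exceeding it at one point admit no solution, even with a loss of derivatives.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Presentation of the problem}
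Let $\Om\subset\R^3$ be a bounded domain with smooth boundary $\Ga$, outward unit normal $\nu$ and connected exterior $\Om'=\R^3\setminus\overline\Om$. At time $0$, an elastic body occupies $\Om$ and an ideal fluid of density $1$ occupies $\Om'$. The deformation $\eta$ of the body, the fluid velocity $u$ and the pressure $p$ satisfy
\begin{equation}\label{eq:sys}
\left\{\begin{array}{ll}
\varrho\,\pa_t^2\eta=\dv \cW_F(x,D\eta)&\text{in }\Om,\\
\pa_tu+u\cdot\nabla u+\nabla p=0,\quad \dv u=0&\text{in }\R^3\setminus\eta(t,\overline\Om),
\end{array}\right.
\end{equation}
and $u,p$ decay at infinity. The density $\varrho>0$ is smooth on $\overline\Om$. The stored energy $\cW(x,F)$ is smooth for $x\in\overline\Om$ and $F$ near $I$, and it is strongly elliptic:
\begin{equation}\label{eq:LH}
\cW_{FF}(x,I)(b\otimes k):(b\otimes k)>0\qquad\text{for }b,k\in\R^3\setminus\{0\}.
\end{equation}
The body may thus be inhomogeneous, anisotropic and initially stressed. With $N=\cof(D\eta)\nu$, the conditions on the interface are
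\begin{equation}\label{eq:bc}
(u\circ\eta-\pa_t\eta)\cdot N=0,\qquad \cW_F(x,D\eta)\nu=-(p\circ\eta)N\qquad\text{on }\Ga.
\end{equation}
The initial data are
\begin{equation}\label{eq:ini}
\eta(0)=\mathrm{id},\qquad \pa_t\eta(0)=v_0,\qquad u(0)=u_0,
\end{equation}
where $v_0\in C^\infty(\overline\Om)$, $u_0\in H^\infty(\Om')$, $\dv u_0=0$, and the \emph{slip velocity} $U_0=(u_0-v_0)|_\Ga$ is tangent to $\Ga$.

The equations \eqref{eq:sys} and the first condition in \eqref{eq:bc} determine all time derivatives of the solution at $t=0$, and in particular the initial pressure $p_0$. The data are called \emph{compatible} if these derivatives satisfy the second condition in \eqref{eq:bc} to infinite order. This is necessary for a smooth solution. It does not restrict the slip (Remark \ref{rem:data}).

Since the fluid slides along the body, the interface is a vortex sheet. Our goal is to decide when the elasticity of the body makes this sheet well-posed.

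\subsection{Backgrounds}
A free surface of an ideal fluid can be ill-posed when the Taylor sign condition fails \cite{Eb}, and a vortex sheet between two incompressible ideal fluids is ill-posed in Sobolev spaces. Much work has gone into showing that elasticity removes these two instabilities. For vortex sheets, see Chen--Hu--Wang \cite{CHW}, Chen--Hu--Wang--Wang--Yuan \cite{CHWWY} and Li--Wang--Zhang \cite{LWZ1}. For free surfaces, see Hao--Wang \cite{HW}, Trakhinin \cite{Tr2}, Gu--Wang \cite{GW} and Zhang \cite{Zh}. Our starting point is the theorem of Li--Wang--Zhang \cite{LWZ2}: the Taylor sign is needed only at those points where the columns of the deformation tensor $F$ are collinear.

All these works impose $F^\top n=0$ on the interface. As noted in \cite{Zh}, this forces $\det F=0$ there. They therefore leave open the question for an actual elastic body, whose deformation gradient is invertible.

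For such bodies, local existence is known in vacuum \cite{ES,Ko}, also with surface tension \cite{GL}. Coutand--Shkoller \cite{CS1,CS2} proved it in a viscous fluid, where there is no slip and the fluid equation is parabolic. For an ideal fluid, the results we know replace the body by a sheet or a plate \cite{AS,KT}. To our knowledge, no existence theorem for \eqref{eq:sys}--\eqref{eq:ini} was available. The linear problem with a flat interface is classical in the theory of compliant walls \cite{Be,DWT}. It has two thresholds: the energy ceases to be positive at a ``divergence'' speed, and growing modes appear at a larger ``flutter'' speed.

We prove nonlinear well-posedness up to the flutter speed. The main idea is to measure the energy in a frame that moves along the interface with a speed depending on the position and on the direction of the wave. This speed is the symbol of a pseudodifferential multiplier. Multipliers given by an intermediate velocity field were used for current-vortex sheets in \cite{Tr1,SWZ}. We also use Alinhac's good unknown \cite{Al}, the surface impedance of Barnett--Lothe \cite{BL}, and the half-space test for coercivity \cite{SS}. The ill-posedness proof follows the method of Lax \cite{Lax}; see \cite{Me} for its use in nonlinear problems.

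\subsection{Main results}
For $x\in\Ga$, let $\A(x)=\pa_F^2(\cW+p_0\det F)(x,I)$. For a unit vector $\xi\in T_x\Ga$ and $f\in H^1(\R_+;\mathbb C^3)$, set
\[
a(f)=\int_0^\infty \A(x)P:\overline P\,ds,\qquad P=if\otimes\xi-f'\otimes\nu .
\]
This is the elastic energy of a surface wave with depth profile $f$. When $a$ is coercive on $H^1$, we define
\begin{gather*}
c_R^2=\inf_{f\ne0}\frac{a(f)}{\varrho\|f\|_{L^2}^2},\qquad
\fz(c)=\inf_{f(0)\cdot\nu=1}\big(a(f)-\varrho c^2\|f\|_{L^2}^2\big)\quad(|c|<c_R),\\
U_*(x,\xi)=\sup_{|c|<c_R}\big(c+\sqrt{\fz(c)}\big).
\end{gather*}
The \emph{stability condition} is
\begin{equation}\label{eq:S}
a\text{ is coercive and }|U_0(x)\cdot\xi|<U_*(x,\xi)\quad\text{for all }x\in\Ga\text{ and unit }\xi\in T_x\Ga.
\end{equation}
Coercivity of $a$ is the usual static surface stability of the body. The normal derivative of $p_0$ does not enter \eqref{eq:S}.

Below, an $H^r$ solution is one that lies in $H^r$ in space and time in the coordinates of Section 2. A smooth solution is an $H^r$ solution for every $r$.

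\begin{theorem}\label{thm:wp}
Let $(v_0,u_0)$ be compatible data satisfying \eqref{eq:S}. Then there exists $T>0$ with the following properties.
\begin{itemize}
\item[1.] The system \eqref{eq:sys}--\eqref{eq:ini} has a unique smooth solution on $[0,T]$.
\item[2.] If compatible data converge to $(v_0,u_0)$ in every Sobolev norm, then their solutions eventually exist on $[0,T]$ and converge in every Sobolev norm.
\item[3.] There is $\ell$ such that for every $r\ge5$ and all sufficiently small $\tilde v\in H_0^{r+\ell}(\Om)$, the data $(v_0+\tilde v,u_0)$ have an $H^r$ solution on $[0,T]$.
\end{itemize}
\end{theorem}

To state the converse, we need the dispersion relation. By \eqref{eq:LH}, $a$ is coercive on $H^1_0(\R_+)$. Hence for $\tau\notin\R$, each value $f(0)$ extends to a unique profile $f$ with $a(f,k)=\varrho\tau^2(f,k)_{L^2}$ for all $k\in H_0^1$. The impedance matrix $\cZ(\tau)$ is defined by
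\[
\cZ(\tau)f(0)\cdot\overline{k(0)}=a(f,k)-\varrho\tau^2(f,k)_{L^2},\qquad k\in H^1 .
\]
We put $\cM(\tau)=\cZ(\tau)-(\tau-U_0\cdot\xi)^2\,\nu\otimes\nu$.

\begin{theorem}\label{thm:ip}
There is an absolute constant $\ell_0$ with the following property. Let $(v_0,u_0)$ be compatible, and suppose that $\det\cM$ has a nonreal zero for some $(x,\xi)$. Let $r\ge\ell_0$ and $0\le s\le2r-\ell_0$ be integers. Then the set of $\tilde v$ for which $(v_0+\tilde v,u_0)$ has an $H^r$ solution on some time interval is meagre in $H^s_0(\Om)$.
\end{theorem}

In particular, assertion 3 of Theorem \ref{thm:wp} then fails for every $\ell$. The next theorem shows that such zeros appear exactly at $U_*$.

\begin{theorem}\label{thm:crit}
Fix $(x,\xi)$ such that $a$ is coercive.
\begin{itemize}
\item[1.] If the supremum defining $U_*$ is attained, then $\det\cM$ has a nonreal zero whenever $|U_0\cdot\xi|-U_*$ is positive and sufficiently small.
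\item[2.] Suppose that $\A(x)P:P=\la_L(\operatorname{tr}P)^2+2\mu|\operatorname{sym}P|^2$ with $\mu>0$ and $\la_L+\mu>0$. Then $\det\cM$ has a nonreal zero whenever $|U_0\cdot\xi|>U_*$. Here $U_*$ is independent of $\xi$, and
\begin{equation}\label{eq:z}
\fz(c)=\mu\,\frac{4r_sr_p-(1+r_s^2)^2}{r_p(1-r_s^2)},\qquad r_s=\sqrt{1-\frac{c^2}{c_s^2}},\quad r_p=\sqrt{1-\frac{c^2}{c_p^2}},
\end{equation}
where $\varrho c_s^2=\mu$ and $\varrho c_p^2=\la_L+2\mu$.
\end{itemize}
\end{theorem}

So for a body that is isotropic at the interface, the problem is well-posed if $|U_0|<U_*$ everywhere on $\Ga$, and ill-posed if $|U_0|>U_*$ somewhere. For $\varrho=1$ and $\la_L\gg\mu$ one finds $U_*\approx1.79\,c_s$, while the divergence speed is $\sqrt{\fz(0)}\approx1.41\,c_s$.

For a general body, the hypothesis of assertion 1 holds if $\fz(c)\to0$ as $c\to c_R$, because $\fz$ is concave. We do not treat the case of equality in \eqref{eq:S} or bodies with an incompressibility constraint. For anisotropic bodies we do not locate the zeros of $\det\cM$ far above $U_*$.

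Section 2 fixes the domain and introduces the Neumann--Dirichlet operator. Section 3 linearizes the system. Section 4 solves the principal part of the linear problem by an $\e$-regularization. Theorem \ref{thm:wp} is proved in Section 5, and Theorems \ref{thm:ip} and \ref{thm:crit} in Section 6.

\section{Reference coordinate and Neumann--Dirichlet operator}

We write $\|\cdot\|_k$ for the $H^k$ norm on $\Om$ or $\Om'$, $|\cdot|_s$ for the $H^s(\Ga)$ norm, and $\ip\cdot\cdot$ for the $L^2(\Ga)$ pairing. Let $\pa=(\pa_t,D)$ and
\[
[f]_k(t)=\sum_{j\le k}\|\pa_t^jf(t)\|_{k-j}.
\]
A function is \emph{flat} if all its time derivatives vanish at $t=0$. Flat functions are extended by zero to $t<0$.

Let $Z_0=\pa_t$, and let $Z_1,\dots,Z_n\in C_c^\infty(\R^3;\R^3)$ be tangent to $\Ga$ and generate all such fields on $\overline\Om$. A product of $|\beta|$ of these operators is denoted by $Z^\beta$. We identify a neighborhood of $\Ga$ with $\Ga\times(-d_0,d_0)$ by normal coordinates. There, operators on $\Ga$ act in the first variable, and $\nu$ is constant along normals. We extend $\nu$ smoothly to $\overline\Om$.

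Let $\dot H^1=\{\psi\in L^6(\Om'):\nabla\psi\in L^2\}$, and let $\cJ$ be the space of divergence-free fields in $L^2(\Om')$ that are tangent to $\Ga$. Then $L^2=\cJ\oplus\nabla\dot H^1$, and both projections are bounded on every $H^k(\Om')$.

Fix a linear extension operator $E:H^k(\Om)\to H^k(\R^3)$, bounded for all $k$, whose values are supported in a fixed ball. Put
\begin{gather*}
\bar\eta=\mathrm{id}+E(\eta-\mathrm{id}),\qquad J=\det D\bar\eta,\qquad K=J^{-1}D\bar\eta,\\
v=u\circ\bar\eta,\qquad q=p\circ\bar\eta .
\end{gather*}
We only consider times for which $D\bar\eta$ is close to $I$, so that $\bar\eta$ maps $\Om'$ diffeomorphically onto the fluid region. We write $\nabla_\eta$ for the Eulerian gradient.

By Piola's identity, $\dv u=0$ and the first condition in \eqref{eq:bc} say that $K^{-1}v$ is divergence-free with normal trace $\pa_t\eta\cdot N$. Equivalently,
\begin{equation}\label{eq:v}
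v=K\big(Y+\nabla\mathcal H(\pa_t\eta\cdot N)\big),\qquad Y\in\cJ,
\end{equation}
where $\mathcal Hh\in\dot H^1$ is harmonic with $\pa_\nu\mathcal Hh=h$. The relative velocity and the material derivative are
\[
U=(D\bar\eta)^{-1}(v-\pa_t\bar\eta),\qquad D_t=\pa_t+U\cdot\nabla .
\]
The field $U$ is tangent to $\Ga$ for every choice of $\eta$ and $Y$. For the unknown $X=(\eta,Y,q)$, with $q\in\dot H^1$, the problem becomes $\Phi(X)=0$, where
\begin{equation}\label{eq:Phi}
\begin{gathered}
\Phi_1=\varrho\,\pa_t^2\eta-\dv\cW_F(x,D\eta),\qquad
\Phi_2=\big(\cW_F(x,D\eta)\nu+qN\big)|_\Ga,\\
\Phi_3=D\bar\eta^\top D_tv+\nabla q.
\end{gathered}
\end{equation}
Norms of $X$ are those of $(\eta,Y,\nabla q)$, and $\|X\|_{(r)}$ denotes the $H^r$ norm in space and time. An $H^r$ solution is a solution with $\|X\|_{(r)}<\infty$.

\begin{lemma}\label{lem:jet}
The equations $\Phi_1=\Phi_3=0$ and the data determine all $\pa_t^jX(0)$. There is an absolute constant $\ell_1$ such that, for fixed $u_0$, the map $\tilde v\mapsto\pa_t^jX(0)$ associated with the data $(v_0+\tilde v,u_0)$ is Lipschitz from bounded subsets of $H_0^{j+m+\ell_1}(\Om)$ to $H^m$. If $(v_0,u_0)$ is compatible and $\tilde v\in C_c^\infty(\Om)$, then $(v_0+\tilde v,u_0)$ is compatible.
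\end{lemma}
\begin{proof}
At $t=0$, the equation $\pa_t^j\Phi_1=0$ gives $\pa_t^{j+2}\eta$. Then $\pa_t^j\Phi_3=0$ gives $\pa_t^{j+1}Y+\nabla\pa_t^jq$, and the Helmholtz decomposition separates the two terms. If the initial velocity of the body lies in $H^s$, induction and the Sobolev product estimates give
\[
\pa_t^j\eta(0)\in H^{s+1-j},\qquad \pa_t^jY(0)\in H^{s-j},\qquad \nabla\pa_t^jq(0)\in H^{s-1-j}\qquad(j\le s-4).
\]
These are continuous polynomial functions of that velocity, which proves the Lipschitz bound.

A perturbation $\tilde v\in C_c^\infty(\Om)$ does not change the Taylor series of $\eta$ near $\Ga$. The Eulerian Taylor series of $(u,p)$ depends only on $u_0$ and on that of $\eta|_\Ga$, so it does not change either.
\end{proof}

By Borel's lemma, compatible data have a smooth \emph{approximate solution} $X^a$. This means that $X^a$ takes the data and that $\Phi(X^a)$ is flat.

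\begin{remark}\label{rem:data}
Compatible data exist with any slip. Take a homogeneous isotropic material that is stress-free at $F=I$, and any divergence-free $u_0$. Solve the Euler equations with $p=0$ on the free boundary as a formal series in $t$, and write the resulting surface as a normal graph over $\Ga$. Use this graph and zero traction as Cauchy data on $\Ga$ for the first equation in \eqref{eq:sys}. Since $\Ga$ is noncharacteristic by \eqref{eq:LH}, there is a formal solution in powers of $t$ and the depth. Borel's lemma gives an initial velocity, and an initial deformation $C^1$-close to the identity, with these jets. Take the deformed body as the reference configuration. The resulting data are compatible, $\A$ is the Lam\'e tensor, and $U_0$ is the tangential part of $u_0$.
\end{remark}

We next fix a notation for tame estimates. Let $\mathfrak a$ be the collection of all coefficients of the linear problem in Section 3. Put $\fc_j=1+\|\mathfrak a\|_{C^{j+r_0}}$, where $r_0$ is a large fixed integer. The constants in $\lesssim$ may depend on $\fc_0$ and on the order of differentiation, but not on the other $\fc_j$. Interpolation gives $\fc_i\fc_j\lesssim\fc_{i+j}$. Hence multiplication by a coefficient is bounded in the norm
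\[
\tn f_k=\sum_{j=0}^k\fc_j[f]_{k-j}.
\]

Let $H$ be a coefficient with values in the symmetric matrices, close to $I$ and equal to $I$ outside a fixed ball. Consider the solution $\psi\in\dot H^1$ of
\begin{equation}\label{eq:neu}
\int_{\Om'}H\nabla\psi\cdot\nabla\chi=\int_{\Om'}F\cdot\nabla\chi-\ip h\chi\qquad\text{for all }\chi\in\dot H^1 .
\end{equation}
The usual regularity theory for the Neumann problem, applied to $\psi$ and its time derivatives, gives
\begin{equation}\label{eq:ell}
\tn{\nabla\psi}_k\lesssim\tn F_k+\sum_{j=0}^k\fc_j\sum_{|\beta|\le k-j}|Z^\beta h|_{-1/2}.
\end{equation}
For $F=0$ we write $\psi=\psi[h]$, so that $H\nabla\psi\cdot\nu=h$. The Neumann--Dirichlet operator is
\[
\La h=-\psi[h]|_\Ga .
\]
For $H=I$ it is denoted by $\La_0$. It is classical that $\La_0$ belongs to the class $\Psi^{-1}$ of pseudodifferential operators of order $-1$ on $\Ga$, with principal symbol $|\xi|^{-1}$ \cite[Chapter 7]{Ta2}. The following lemma is proved in the Appendix.

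\begin{lemma}\label{lem:ND}
The operator $\La$ has the following properties.
\begin{itemize}
\item[1.] It is symmetric and $\ip{\La h}h\approx|h|_{-1/2}^2$. If $|H-I|\le\delta$, then $\La\le(1-\delta)^{-1}\La_0$.
\item[2.] Let $A$ range over a bounded set of real operators in $\Psi^1$, with $A+A^*$ bounded in $\Psi^0$. Then $|\ip{\La h}{Ah}|\lesssim|h|_{-1/2}^2$.
\item[3.] The iterated commutator $\ad_Z^\beta\La$ maps $H^{-1/2}$ to $H^{1/2}$ with norm $\lesssim1+\|H\|_{C^{|\beta|}}$.
\end{itemize}
\end{lemma}

\section{Linearized equations on the free interface}

Let $X$ be smooth, but not necessarily a solution. Consider a variation $(w,\delta Y,\delta q)$ of $X$. Let $\bar w=Ew$, and let $\delta v$ be the resulting variation of \eqref{eq:v}. We introduce
\begin{equation}\label{eq:good}
\begin{gathered}
\zeta=K^{-1}w,\qquad \varphi=\zeta\cdot\nu=w\cdot N\ \text{ on }\Ga,\\
V=K^{-1}\big(\delta v-(\nabla_\eta v)\bar w\big),\qquad \vartheta=\delta q-\bar w\cdot\nabla_\eta q .
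\end{gathered}
\end{equation}
Thus $KV$ and $\vartheta$ are the Eulerian variations of $u$ and $p$. We claim that
\begin{equation}\label{eq:con}
\dv V=0,\qquad V\cdot\nu=D_t^*\varphi:=\pa_t\varphi+\dv_\Ga(U\varphi)\quad\text{on }\Ga .
\end{equation}
The first identity holds because $\dv u=0$ for every $X$. For the second, we vary the identities $(v-\pa_t\eta)\cdot N=0$ and $(U\cdot\nabla\eta)\cdot N=0$, the latter with $U$ fixed. Since $v-\pa_t\eta=U\cdot\nabla\eta$ on $\Ga$, this gives $\delta v\cdot N=(D_tw)\cdot N$. The transport law for an area element in an incompressible flow reads
\[
D_tN+(\dv_\Ga U)N=-(\nabla_\eta v)^\top N .
\]
Therefore $V\cdot\nu=KV\cdot N=D_t\varphi+(\dv_\Ga U)\varphi$, as claimed.

The difference $V-\delta Y$ depends only on $w$. Hence every triple $(\zeta,V,\vartheta)$ satisfying \eqref{eq:con} comes from exactly one variation.

Extend $q|_\Ga$ to a function $\hat q$ on $\Om$ by a fixed linear operator, and put $\hat\A=\pa_F^2(\cW+\hat q\det F)(x,D\eta)$. Then
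\[
\delta\Phi_2=\hat\A Dw\,\nu+\delta q\,N .
\]
By Piola's identity, $\dv\big((\hat\A-\cW_{FF})Dw\big)$ is of first order in $w$. Define the symmetric coefficients
\begin{gather*}
M=\varrho K^\top K,\qquad \B P:P'=\hat\A(KP):(KP'),\\
G=J^{-1}D\bar\eta^\top D\bar\eta,\qquad H=G^{-1}.
\end{gather*}
Since $K^\top N=\nu$, the equation $\Phi'(X)(w,\delta Y,\delta q)=(f_1,f_2,f_3)$ becomes
\begin{equation}\label{eq:lin}
\left\{\begin{array}{ll}
M\pa_t^2\zeta-\dv(\B D\zeta)+l_1(\zeta,\pa\zeta)=K^\top f_1&\text{in }\Om,\\
\B D\zeta\,\nu+\vartheta\nu+l_2\zeta=K^\top f_2&\text{on }\Ga,\\
GD_tV+\nabla\vartheta+l_3V+l_4(\bar w,D\bar w)=f_3&\text{in }\Om'.
\end{array}\right.
\end{equation}
Here and below, each $l_i$ is a pointwise linear expression with smooth coefficients. To obtain the last line, write $\Phi_3=D\bar\eta^\top R$, where $R$ is the Eulerian residual. Then
\[
\delta\Phi_3=D\bar\eta^\top\big(D_t(KV)+(\nabla_\eta v)KV+\nabla_\eta\vartheta\big)+D\bar\eta^\top(\nabla_\eta R)\bar w+D\bar w^\top R .
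\]
In particular, the coefficients of $l_4$ are flat when $X=X^a$.

We now separate the potential and vortical parts of $V$. Put
\[
\psi=\psi[D_t^*\varphi],\qquad V=H\nabla\psi+y,\qquad \vartheta=-D_t\psi+\pi .
\]
Then \eqref{eq:con} is equivalent to $y\in\cJ$. Moreover, $GD_t(H\nabla\psi)-\nabla D_t\psi$ is a pointwise linear expression in $\nabla\psi$. Let
\[
\cL y=D_ty-y\cdot\nabla U+(\dv U)y .
\]
The system \eqref{eq:con}--\eqref{eq:lin} is then equivalent to
\begin{gather}
M\pa_t^2\zeta-\dv(\B D\zeta)=f\ \text{ in }\Om,\qquad
\B D\zeta\,\nu+(D_t\La D_t^*\varphi+\pi)\nu=g\ \text{ on }\Ga,\label{eq:P1}\\
G\cL y+\nabla\pi=F\ \text{ in }\Om',\qquad y\in\cJ,\label{eq:P2}
\end{gather}
with
\begin{equation}\label{eq:src}
\begin{gathered}
f=K^\top f_1-l_1(\zeta,\pa\zeta),\qquad g=K^\top f_2-l_2\zeta,\\
F=f_3-l_5(y,\nabla\psi,\bar w,D\bar w).
\end{gathered}
\end{equation}
We extend $f_2$ and the coefficients of $l_2$ to $\Om$, so that $g$ is a function on $\Om$.

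The term $D_t\La D_t^*\varphi$ contains both the added mass of the fluid and the Kelvin--Helmholtz force. It has the same spatial order as the elastic traction. The Taylor coefficient appears only in the lower order term $l_2$.

\section{$\e$-regularized system}

In this section we solve \eqref{eq:P1}. Let
\[
n_k=[\zeta]_{k+1}+\sum_{|\beta|\le k+1}|Z^\beta\varphi|_{-1/2},\qquad \cN_k=\sum_{j=0}^k\fc_jn_{k-j}.
\]
At $t=0$ and $X=X^a$ we have $M=\varrho I$ and $H=I$. On $\Ga$ we also have $\B=\A$ and $U=U_0$. The tensor $\B$ is strongly elliptic, because $\det F$ is affine along rank-one lines.

\begin{proposition}\label{pro:main}
Assume \eqref{eq:S}. There is $\delta_0>0$ with the following property. Suppose that, on $[0,T]$, the coefficients $(M,\B,H,U)$ are within $\delta_0$ in $C^1_x$ of these initial values. Then for smooth flat $f,g,\pi$, the problem \eqref{eq:P1} has a unique smooth flat solution. For every $k\ge0$,
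\begin{equation}\label{eq:main}
\cN_k(t)^2\lesssim\int_0^t\big(\tn f_k^2+\tn{(g,\pa g)}_k^2+\tn{\nabla\pi}_k^2\big)\,ds .
\end{equation}
\end{proposition}

We regularize the slip at high frequencies. For $0\le\e\le1$, let $\Theta=(1-\e\Delta_\Ga)^{-1/2}$. These operators are contractions on $L^2(\Ga)$ and form a bounded set in $\Psi^0$ \cite[Chapter XII]{Ta1}. Put
\[
\cU=(U\cdot\nabla)\Theta,\qquad D_\e=\pa_t+\cU,\qquad D_\e^*=\pa_t-\cU^* .
\]
The \emph{$\e$-regularized system} is \eqref{eq:P1} with $D_t\La D_t^*$ replaced by $D_\e\La D_\e^*$. For $\e=0$ it is \eqref{eq:P1} itself.

\subsection{Stability condition of the $\e$-regularized system}
For $c\in\R$, consider the form
\[
b_c(f)=a(f)-\varrho c^2\|f\|_{L^2}^2-(U_0\cdot\xi-c)^2|f(0)\cdot\nu|^2 .
\]
If $|c|<c_R$, then $a-\varrho c^2\|\cdot\|_{L^2}^2$ is coercive and is at least $\fz(c)|f(0)\cdot\nu|^2$. So $b_c$ is coercive when $|U_0\cdot\xi-c|<\sqrt{\fz(c)}$.

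The function $\fz$ is even, positive and concave. Hence the union of the intervals $(c-\sqrt{\fz(c)},c+\sqrt{\fz(c)})$ over $|c|<c_R$ is $(-U_*,U_*)$. By \eqref{eq:S}, for each $(x,\xi)$ there is therefore a $c$ for which $b_c$ is coercive.

Coercivity is an open condition, and $b_c(f)$ is concave in $c$. A partition of unity thus gives a smooth function $c(x,\xi)$ on the unit tangent bundle for which $b_{c(x,\xi)}$ is uniformly coercive. The form is unchanged under $(\xi,c,f)\mapsto(-\xi,-c,\bar f)$, so we may replace $c$ by its odd part. We extend $c$ homogeneously of degree one in $\xi$, and choose a real operator $C_0\in\Psi^1$ with principal symbol $ic(x,\xi)$.

Let $0\le\kappa\le1$ be a cutoff depending only on the distance to $\Ga$, equal to $1$ near $\Ga$. With $\Pi=I-\nu\otimes\nu$, define
\[
\cC_\Ga=C_0\Theta,\qquad \cC\zeta=\kappa\big(\cC_\Ga(\zeta\cdot\nu)\,\nu+\Pi\,\cC_\Ga\Pi\zeta\big),\qquad \cK=\cC_\Ga+\cU^* .
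\]
Then $\cC-\kappa\cC_\Ga$ is a tangential operator of order zero, and
\begin{equation}\label{eq:trace}
(\cC\zeta)\cdot\nu=\cC_\Ga\varphi\qquad\text{on }\Ga .
\end{equation}

\begin{lemma}\label{lem:gar}
If the support of $\kappa$ is thin enough and $\delta_0$ is small enough, there are $\delta,C>0$, independent of $\e$, such that for all $\zeta\in H^1(\Om)$,
\[
Q(\zeta):=\int_\Om\big(\B D\zeta:D\zeta-M\cC\zeta\cdot\cC\zeta\big)-\ip{\La\cK\varphi}{\cK\varphi}\ge\delta\|\zeta\|_1^2-C\|\zeta\|_0^2 .
\]
\end{lemma}
\begin{proof}
First take the initial coefficients and $\e=0$. Then $\cK^*\La_0\cK\in\Psi^1$ has principal symbol $(c-U_0\cdot\xi)^2/|\xi|$.

Fix $x_0\in\Ga$ and flatten $\Ga$ near $x_0$. Freeze all coefficients and principal symbols at $x_0$, and replace $\kappa$ by $1$. Take the Fourier transform in the tangential variables and rescale the depth by $|\xi|$. The form becomes the integral over $\xi$ of $|\xi|\,b_{c(x_0,\xi/|\xi|)}$, evaluated on the rescaled profile. It is therefore at least $\delta_1\|D\zeta\|_0^2$, with $\delta_1>0$ independent of $x_0$.

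Now let $\zeta$ be supported in a small ball about $x_0$. A pseudodifferential operator with small principal symbol has small norm modulo an operator of lower order. Using also $|\varphi|_0^2\lesssim\|\zeta\|_0\|\zeta\|_1$, we see that unfreezing changes the form by at most $\frac12\delta_1\|D\zeta\|_0^2+C\|\zeta\|_0\|\zeta\|_1$. Restoring $\kappa\le1$ only increases it, up to an error $C\|\zeta\|_0\|\zeta\|_1$.

Cover $\Ga$ by finitely many such balls. Choose a partition $\sum_j\chi_j^2=1$ on $\overline\Om$ in which each $\chi_j$ is supported either in one of the balls or in the interior of $\Om$. Take $\kappa$ to vanish on the supports of the interior functions. For those functions we use G\aa rding's inequality for $\B$. Since
\[
Q(\zeta)=\sum_jQ(\chi_j\zeta)+O(\|\zeta\|_0\|\zeta\|_1),
\]
the lemma follows in this case.

For $\e>0$, each of the two subtracted terms has the form $\|A\Theta\,\cdot\,\|_{L^2}^2$, up to an error $O(\|\zeta\|_0\|\zeta\|_1)$. Here $A$ is independent of $\e$, and is tangential of order $1$ in the interior and of order $\frac12$ on $\Ga$. Since $\Theta$ is a contraction and $[A,\Theta]$ is uniformly of lower order, these terms do not exceed their values at $\e=0$, up to the same error.

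Finally, changing the coefficients by $\delta_0$ decreases $Q$ by at most $C\delta_0\|\zeta\|_1^2$. For $\La$, this follows from Lemma \ref{lem:ND}.
\end{proof}

\subsection{$\e$-independent energy estimate}
We prove \eqref{eq:main} for smooth flat solutions of the regularized system, uniformly in $\e\in[0,1]$.

\smallskip
\noindent{\it The basic estimate.} Let
\[
e(\zeta)=\|\pa_t\zeta\|_0^2+\|\zeta\|_1^2+|\pa_t\varphi|_{-1/2}^2,\qquad h=D_\e^*\varphi,\qquad z=\pa_t\zeta+\cC\zeta .
\]
By \eqref{eq:trace}, $z\cdot\nu=h+\cK\varphi$. Multiplying the equation by $z$ gives
\begin{equation}\label{eq:test}
\begin{aligned}
\int_\Om\big(M\pa_t^2\zeta\cdot z&+\B D\zeta:Dz\big)+\ip{D_\e\La h}{h+\cK\varphi}\\
&=\int_\Om f\cdot z+\int_\Ga g\cdot z-\ip\pi{z\cdot\nu}.
\end{aligned}
\end{equation}
The operator $\cC$ has a scalar imaginary principal symbol, and $M,\B$ are symmetric. Also $D(\cC\zeta)-\kappa\cC_\Ga D\zeta$ is bounded in $L^2$ by $\|\zeta\|_1$. Hence
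\[
\int_\Om M\pa_t\zeta\cdot\cC\pa_t\zeta=O(e),\qquad \int_\Om\B D\zeta:D(\cC\zeta)=O(e).
\]
The first integral in \eqref{eq:test} is therefore
\[
\frac12\frac d{dt}\int_\Om\big(M\pa_t\zeta\cdot\pa_t\zeta+2M\pa_t\zeta\cdot\cC\zeta+\B D\zeta:D\zeta\big)+O(e).
\]
For the boundary term, we have
\begin{align*}
\ip{D_\e\La h}h&=\tfrac12\tfrac d{dt}\ip{\La h}h+\tfrac12\ip{(\pa_t\La)h}h+\ip{\La h}{\cU^*h},\\
\ip{D_\e\La h}{\cK\varphi}&=\tfrac d{dt}\ip{\La h}{\cK\varphi}-\ip{\La h}{\cK h}-\ip{\La h}{[D_\e^*,\cK]\varphi}.
\end{align*}
The commutator $[D_\e^*,\cK]$ is bounded in $\Psi^1$. By Lemma \ref{lem:ND}, all terms on the right other than the total derivatives are $O(e)$. Completing the squares, we find that the left side of \eqref{eq:test} is $\frac12\mathcal E'+O(e)$, where
\[
\mathcal E=\int_\Om Mz\cdot z+\ip{\La(z\cdot\nu)}{z\cdot\nu}+Q(\zeta)+C\|\zeta\|_0^2 .
\]
For large $C$, Lemma \ref{lem:gar} gives $\mathcal E\approx e$.

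On the right side of \eqref{eq:test}, we use
\[
|\ip\pi{z\cdot\nu}|\lesssim|\pi|_{1/2}\,e^{1/2},\qquad \Big|\int_\Ga g\cdot\cC\zeta\Big|\lesssim\|g\|_1e^{1/2},
\]
and
\[
\int_\Ga g\cdot\pa_t\zeta=\int_\Om\dv\big((g\cdot\pa_t\zeta)\nu\big)=\frac d{dt}\int_\Om g\cdot(\nu\cdot\nabla)\zeta+O\big([g]_1e^{1/2}\big).
\]
Since $\|g(t)\|_0^2\lesssim\int_0^t[g]_1^2$, Gronwall's inequality gives
\begin{equation}\label{eq:base}
e(\zeta)(t)\lesssim\int_0^t\big(\|f\|_0^2+[g]_1^2+|\pi|_{1/2}^2\big)\,ds .
\end{equation}

\smallskip
\noindent{\it Tangential derivatives.} The estimate \eqref{eq:base} asks less of the normal source $\pi$ than of the general source $g$. We therefore differentiate in a way that preserves the normal direction. Put
\[
\nabla_Z\zeta=Z\zeta+(\zeta\cdot Z\nu)\nu-(\zeta\cdot\nu)Z\nu .
\]
On $\Ga$ we have $(\nabla_Z\zeta)\cdot\nu=Z\varphi$, and $\nabla_Z(m\nu)=(Zm)\nu$ for scalar $m$. For $|\beta|=k$, the field $\nabla_Z^\beta\zeta$ thus solves the regularized system with sources
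\[
f_\beta=\nabla_Z^\beta f+R_\beta\zeta,\qquad g_\beta=\nabla_Z^\beta g+R_\beta'\zeta,\qquad
\pi_\beta=Z^\beta\pi+[Z^\beta,D_\e\La D_\e^*]\varphi .
\]
Here $R_\beta$ and $R'_\beta$ are differential commutators in $(t,x)$, of orders at most $k+1$ and $k$. Leibniz's rule gives $\|R_\beta\zeta\|_0+[R'_\beta\zeta]_1\lesssim\cN_k$.

The commutator in $\pi_\beta$ is a sum of terms
\[
(\ad_Z^{\beta_1}D_\e)(\ad_Z^{\beta_2}\La)(\ad_Z^{\beta_3}D_\e^*)Z^{\beta_4}\varphi,\qquad \sum_i|\beta_i|=k,\quad|\beta_4|\le k-1 .
\]
Each outer factor costs at most one derivative $Z_i$. Move the derivative coming from the left factor to the right by Leibniz's rule, and apply assertion 3 of Lemma \ref{lem:ND}. With $j=k-1-|\beta_4|$, the $H^{1/2}$ norm of the term is bounded by
\[
\fc_j\sum_{|\beta'|\le k+1-j}|Z^{\beta'}\varphi|_{-1/2}\le\cN_k .
\]
The few additional derivatives of the coefficients are absorbed by $r_0$. Let $S_k=[f]_k+[g]_{k+1}+[\nabla\pi]_k$. Then \eqref{eq:base} yields
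\begin{equation}\label{eq:tan}
\sum_{|\beta|\le k}e(\nabla_Z^\beta\zeta)(t)\lesssim\int_0^t\big(S_k^2+\cN_k^2\big)\,ds .
\end{equation}

\smallskip
\noindent{\it Normal derivatives.} Near $\Ga$, the coefficient of $\pa_\nu^2\zeta$ in the equation is invertible by strong ellipticity. Apply $\pa_\nu^iZ^\beta$ to the equation, with $i+|\beta|\le k-1$, and argue by induction on $i$. This gives
\[
n_k^2\lesssim\sum_{|\beta|\le k}e(\nabla_Z^\beta\zeta)+[f]_{k-1}^2+\sum_{j=1}^k\fc_j^2n_{k-j}^2 ,
\]
where the last two terms are absent if $k=0$. Now use $[f]_{k-1}^2\lesssim\int_0^t[f]_k^2$, the estimate \eqref{eq:tan} and Gronwall's inequality. We obtain
\[
n_k(t)^2\lesssim\int_0^tS_k^2\,ds+\sum_{j=1}^k\fc_j^2\sup_{[0,t]}n_{k-j}^2 .
\]
Since $\fc_i\fc_j\lesssim\fc_{i+j}$, induction on $k$ proves \eqref{eq:main}.

\subsection{Taking the limit $\e\to0$}
\begin{proof}[Proof of Proposition \ref{pro:main}]
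For fixed $\e>0$, the operator $\cU$ has order zero. The weak form of the regularized system is then a second order evolution equation in $H^1(\Om)$. Its mass form is
\[
\int_\Om Mz\cdot z'+\ip{\La(z\cdot\nu)}{z'\cdot\nu}.
\]
Its stiffness form is $\int_\Om\B Dz:Dz'$, which is coercive modulo $L^2$ by Lemma \ref{lem:gar}. For a test function $z'$, all remaining terms of the operator are bounded by
\[
C_\e\big(|\pa_t\varphi|_{-1/2}+|\varphi|_{-1/2}\big)|z'\cdot\nu|_{-1/2}.
\]
The Galerkin method, with the usual multiplier $\pa_t\zeta$, gives a solution. The sources are smooth and flat, so the same estimate applies to the equations differentiated in time. Thus $\pa_t^j\zeta\in L^\infty H^1$ for all $j$.

Elliptic regularity for the Neumann problem associated with $\B$ now gives $\pa_t^j\zeta\in L^\infty H^k$ for all $j$ and $k$, by induction on $k$. So the regularized system has a smooth flat solution.

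By \eqref{eq:main}, these solutions are bounded in every Sobolev norm, uniformly in $\e$. A subsequence converges to a smooth flat solution of \eqref{eq:P1}. Uniqueness follows from \eqref{eq:base} with $\e=0$.
\end{proof}

\section{Well-posedness of the nonlinear system}

Let $\mathbb E$ be the space of smooth triples $X$ on $[0,T_0]$, graded by the norms $\|X\|_{(k)}$. Let $\mathbb E_0$ be its subspace of flat elements. Let $\mathbb F_0$ be the space of smooth flat triples $(f_1,f_2,f_3)$, also graded by Sobolev norms in space and time.

We choose $T_0$ so small that the hypothesis of Proposition \ref{pro:main} holds for $X^a$ with $\delta_0/2$ in place of $\delta_0$. It then holds, with $\fc_0$ bounded, on a neighborhood $\mathcal O$ of $X^a$ in $\mathbb E$.

\subsection{The linearized system}
\begin{proposition}\label{pro:lin}
For $X\in\mathcal O$, the map $\Phi'(X):\mathbb E_0\to\mathbb F_0$ is bijective. There is a fixed $\ell_2$ such that, for all $k$,
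\begin{equation}\label{eq:tame}
\|\Phi'(X)^{-1}\mathbf f\|_{(k)}\lesssim\|\mathbf f\|_{(k+\ell_2)}+\|X\|_{(k+\ell_2)}\|\mathbf f\|_{(\ell_2)} .
\end{equation}
The estimate also holds with the norms of $\mathbf f$ and $\Phi'(X)^{-1}\mathbf f$ taken over $[0,t]$, uniformly in $t\le T_0$.
\end{proposition}
\begin{proof}
First regard $f,g,F$ as given in \eqref{eq:P1}--\eqref{eq:P2}. We have
\[
\dv\cL y=\pa_t\dv y+\dv(U\dv y),\qquad (\cL y)\cdot\nu=D_t^*(y\cdot\nu).
\]
For flat $y$, it follows that $y$ takes values in $\cJ$ if and only if $\cL y$ does. So \eqref{eq:P2} is equivalent to
\[
H(F-\nabla\pi)\in\cJ,\qquad \cL y=H(F-\nabla\pi).
\]
The first condition is a Neumann problem of the form \eqref{eq:neu}, and \eqref{eq:ell} gives $\tn{\nabla\pi}_k\lesssim\tn F_k$. The second is a transport equation along a field tangent to $\Ga$. Its solution satisfies $\tn y_k^2(t)\lesssim\int_0^t\tn F_k^2$.

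With $\pi$ known, Proposition \ref{pro:main} gives $\zeta$, and \eqref{eq:ell} gives $\tn{\nabla\psi}_k\lesssim\cN_k$. Thus
\begin{equation}\label{eq:vol}
\big(\cN_k^2+\tn y_k^2\big)(t)\lesssim\int_0^t\big(\tn f_k^2+\tn{(g,\pa g)}_k^2+\tn F_k^2\big)\,ds .
\end{equation}

The terms $l_1,l_2,l_5$ in \eqref{eq:src} contribute at most $C(\cN_k^2+\tn y_k^2)$ to the integrand. Successive approximations therefore converge in every Sobolev norm, and the solution is unique. By Gronwall's inequality, \eqref{eq:vol} holds for the full system with only the contributions of $f_1,f_2,f_3$ on the right.

We return to $(w,\delta Y,\delta q)$ by \eqref{eq:good}, at the cost of a fixed number of derivatives. The coefficients satisfy $\fc_j\lesssim1+\|X\|_{(j+\ell_2)}$. After increasing $\ell_2$, interpolation gives \eqref{eq:tame}. For the last assertion, we interpolate the flat functions on $(-\infty,t)$.
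\end{proof}

\subsection{Existence}
We use the Nash--Moser theorem in the following form \cite[Theorems II.3.1.1 and III.1.1.1]{Ham}.

\smallskip
\emph{Let $P$ be a smooth tame map from an open subset of a tame Fr\'echet space to a tame Fr\'echet space. Suppose that $P'(x)$ is bijective for every $x$, and that $(x,k)\mapsto P'(x)^{-1}k$ is continuous and tame. Then $P$ is locally invertible, and its local inverses are smooth and tame.}
\smallskip

The spaces $\mathbb E,\mathbb E_0,\mathbb F_0$ are tame. Indeed, they are tame direct summands of products of copies of $H^\infty(\R^4)$ and $H^\infty(\R\times\Ga)$. To see this, use extension operators and the Helmholtz projections. For flatness, use the projection that subtracts an extension of the restriction to $t<0$.

Consider the map
\[
P(\sigma,X)=\big(\sigma,\ \Phi(\sigma+X)-\Phi(\sigma)\big)
\]
from a neighborhood of $(X^a,0)$ in $\mathbb E\times\mathbb E_0$ to $\mathbb E\times\mathbb F_0$. It is smooth and tame, being composed of smooth pointwise functions, derivatives, traces, $E$ and $\nabla\mathcal H$. Its derivative is triangular, with diagonal entries $I$ and $\Phi'(\sigma+X)$. By Proposition \ref{pro:lin}, the derivative has a tame inverse. This inverse is continuous by the identity $L_1^{-1}-L_2^{-1}=L_1^{-1}(L_2-L_1)L_2^{-1}$. Hence $P$ has a smooth tame inverse near $(X^a,0)$.

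Let $\chi\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$. Since $\Phi(X^a)$ is flat, $\chi(t/T)\Phi(X^a)\to0$ in $\mathbb F_0$ as $T\to0$. Fix a sufficiently small $T$. For every approximate solution $\sigma$ close to $X^a$, we can then solve
\begin{equation}\label{eq:NM}
\Phi(\sigma+X)-\Phi(\sigma)=-\chi(t/T)\Phi(\sigma),\qquad X\in\mathbb E_0 .
\end{equation}
The function $\sigma+X$ is a smooth solution on $[0,T]$ with the data of $\sigma$. The choice $\sigma=X^a$ proves the existence in assertion 1 of Theorem \ref{thm:wp}.

For a convergent sequence of compatible data, all Taylor coefficients converge. Borel's construction with common cutoffs gives approximate solutions converging in $\mathbb E$. Adding the flat difference between $X^a$ and their limit, we may assume that the limit is $X^a$. Assertion 2 follows from the continuity of $P^{-1}$.

For assertion 3, let $\tilde v\in C_c^\infty(\Om)$ be small in $H^{r+\ell}$, and put $S=r+\ell-\ell_1$. By Lemma \ref{lem:jet}, the new data are compatible, and their Taylor coefficients of order $j<S$ differ from those of $X^a$ by small quantities in $H^{S-j}$. The trace theorem realizes these differences by a smooth element of $\mathbb E$ that is small in $\|\cdot\|_{(S)}$. The coefficients of order $j\ge S$ can be corrected by terms $t^j\chi(\la_jt)X_j$, whose norms in $\|\cdot\|_{(S)}$ tend to zero as $\la_j\to\infty$.

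We thus obtain an approximate solution $\sigma$ with $\|\sigma-X^a\|_{(S)}$ small. Choose $\ell$ large, independently of $r$. Then \eqref{eq:NM} is solvable, and the tame estimate for $P^{-1}$ bounds $\|\sigma+X\|_{(r)}$ uniformly in $\tilde v$. A general small $\tilde v\in H_0^{r+\ell}$ is treated by approximation and weak compactness.

\subsection{Uniqueness}
Let $X^A$ be the solution just constructed, and let $X^B$ be another smooth solution with the same data. By Lemma \ref{lem:jet}, $X=X^B-X^A$ is flat. Suppose that $X=0$ for $t\le t_0$, where $0\le t_0<T$.

For $t$ close to $t_0$, Taylor's formula shows that $\Phi'(X^A)X$ is quadratic in $X$. We apply Proposition \ref{pro:lin} on $[0,t]$ and interpolate on $(-\infty,t)$. For some fixed $m$, this gives
\[
\|X\|_{(0)}\lesssim\|X\|_{(m)}^2\lesssim\|X\|_{(0)}\|X\|_{(2m)} ,
\]
with constants independent of $t$. The last factor tends to zero as $t\to t_0$. Hence $X$ vanishes beyond $t_0$, and so on all of $[0,T]$. The proof of Theorem \ref{thm:wp} is complete. \qed

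\section{Ill-posedness above the critical speed}

\subsection{Zeros of the dispersion relation}
\begin{proof}[Proof of Theorem \ref{thm:crit}]
Replacing $\xi$ by $-\xi$ if necessary, we may assume that $\omega:=U_0\cdot\xi>0$. Put
\[
\Delta_\omega(\tau)=(\tau-\omega)^2-\fz(\tau).
\]
If $\omega>U_*$, then $\Delta_\omega>0$ on $(-c_R,c_R)$.

{\it Assertion 1.} Let $c_0$ attain the supremum. The matrix $\cZ$ is analytic near $c_0$ and positive definite at $c_0$. The function $\fz$ extends analytically as $(\cZ^{-1}\nu\cdot\nu)^{-1}$, and
\[
\det\cM=-\fz^{-1}\Delta_\omega\det\cZ .
\]
For $\omega=U_*$, the function $\Delta_\omega$ vanishes at $c_0$. It is not identically zero, since it is strictly convex on $(-c_R,c_R)$. By Hurwitz's theorem, it has a zero near $c_0$ for all $\omega$ close to $U_*$. This zero is not real if $\omega>U_*$.

{\it Assertion 2.} Let $x_1$ be the coordinate along $\xi$, and let the body occupy $x_3<0$. For $\operatorname{Im}\tau>0$, define $r_s,r_p$ by \eqref{eq:z} with $c=\tau$ and positive real parts. Consider the potentials
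\[
\phi_p=(1+r_s^2)e^{i(x_1-\tau t)+r_px_3},\qquad \phi_s=-2ir_pe^{i(x_1-\tau t)+r_sx_3}.
\]
The displacement $(\pa_1\phi_p+\pa_3\phi_s,\,0,\,\pa_3\phi_p-\pa_1\phi_s)$ solves the Lam\'e system and has zero shear traction. On $x_3=0$, its normal component has amplitude $r_p(r_s^2-1)$, and its normal traction has amplitude $\mu\big((1+r_s^2)^2-4r_sr_p\big)$.

The ratio of these amplitudes is \eqref{eq:z}. For real $|\tau|<c_R$, the same displacement is the minimizer defining $\fz$, up to a factor. Thus \eqref{eq:z} holds, and every zero of $\Delta_\omega$ in the upper half-plane is a zero of $\det\cM$.

We count these zeros for $\omega>U_*$. It is classical that $c_R$ is the Rayleigh speed, which is the only zero of \eqref{eq:z} in $(0,c_s]$, and that $\fz<0$ on $(c_R,c_s]$ \cite{Ac,BL}. Since $\omega>U_*\ge c_R$, we obtain $\Delta_\omega>0$ on $[-c_s,c_s]$.

Next write
\[
\frac{\fz}{\mu}=\frac{4r_s}{1-r_s^2}-\frac{(1+r_s^2)^2}{r_p(1-r_s^2)} .
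\]
For real $\tau>c_s$, the boundary value of $r_s$ lies in $-i\R_+$, and that of $r_p$ lies in $\R_+$ or $-i\R_+$. Hence $\operatorname{Im}\Delta_\omega>0$ for $\tau>c_s$, $\tau\ne c_p$. This inequality also holds on small upper semicircles about $c_p$. There the first term has imaginary part bounded above by a negative constant, and the second contributes at most $O(|\tau-c_p|^{1/2})$. By symmetry, $\operatorname{Im}\Delta_\omega<0$ on the corresponding set with $\operatorname{Re}\tau<-c_s$.

So $\Delta_\omega$ avoids $(-\infty,0]$ along the real axis indented at $\pm c_p$. On a large upper semicircle, $\Delta_\omega=\tau^2+O(|\tau|)$. By the argument principle, $\Delta_\omega$ has exactly one zero in the upper half-plane.
\end{proof}

\subsection{Decaying solutions of the adjoint system}
We now assume that $\det\cM(\tau_0)=0$ at $(x_0,\xi)$ for some $\tau_0\notin\R$. Since $\cM(\bar\tau)=\cM(\tau)^*$, we may take $\operatorname{Im}\tau_0<0$.

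Consider \eqref{eq:con}--\eqref{eq:lin} at $X=X^a$. Move the term $l_4$ to the right, and call the three right sides $f,g,F$. Suppose that $\zeta(0)=0$ and $V(0)=0$. Let $(\zeta',V',\vartheta')$ be test functions supported near $(0,x_0)$. Multiply the three equations in \eqref{eq:lin} by $\zeta',\zeta',V'$, and multiply $\dv V=0$ by $\vartheta'$. Integration by parts gives
\begin{equation}\label{eq:green}
\begin{aligned}
\int_\Om\varrho\,\pa_t\zeta(0)\cdot\zeta'(0)={}&\iint_\Om(\zeta\cdot R_1-f\cdot\zeta')+\iint_\Ga(\zeta\cdot R_2+\vartheta R_5-g\cdot\zeta')\\
&+\iint_{\Om'}(V\cdot R_3+\vartheta R_4-F\cdot V'),
\end{aligned}
\end{equation}
where the outer integrals are over time and
\begin{gather*}
R_1=M\pa_t^2\zeta'-\dv(\B D\zeta')+l_6(\zeta',\pa\zeta'),\qquad R_2=\B D\zeta'\,\nu+(D_t\vartheta')\nu+l_7\zeta',\\
R_3=-GD_tV'-\nabla\vartheta'+l_8V',\qquad R_4=-\dv V',\qquad R_5=(\zeta'-V')\cdot\nu .
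\end{gather*}
Choose coordinates $(x',x_3)$ centered at $x_0$ and orthonormal there, with $\Om=\{x_3<0\}$ locally.

\begin{lemma}\label{lem:wkb}
For every $m$ and all large $\la$, there are smooth complex test functions, supported where $t+|x|\lesssim\la^{-1/2}$, with the following properties.
\begin{itemize}
\item[1.] $|R_i|\lesssim\la^{-m}$ for $1\le i\le5$.
\item[2.] $|\zeta'|+|V'|\lesssim e^{-\gamma\la t}$ for some $\gamma>0$, and $\|\zeta'(0)\|_{C^k}\lesssim\la^k$ for all $k$.
\item[3.] $\zeta'(0)=e^{i\la\xi\cdot x'}\chi_0(\la^{1/2}x')f_0(\la x_3)+O(\la^{-1/2})$, where $\chi_0\in C_c^\infty(\R^2)$ and the Schwartz profile $f_0$ are nonzero.
\end{itemize}
\end{lemma}
\begin{proof}
Use the variables $\tilde t=\la t$, $\tilde x_3=\la x_3$ and $\tilde x'=\la^{1/2}x'$. Let $\mathcal S$ be the class of finite sums of terms
\[
\tilde t^{\,j}e^{-i\tau_0\tilde t}e^{i\la\xi\cdot x'}\chi(\tilde x')f(\tilde x_3).
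\]
Here $\chi\in C_c^\infty(\R^2)$, and $f$ is a Schwartz function on the appropriate half-line. For boundary terms, $f$ is a constant.

Divide $R_1$ by $\la^2$ and $R_2,R_3,R_4$ by $\la$, and expand the coefficients at $(0,x_0)$. The operator $(R_1,\dots,R_5)$ becomes a formal series $\sum_j\la^{-j/2}R^{(j)}$, in which each $R^{(j)}$ preserves $\mathcal S$. The leading operator $R^{(0)}$ has frozen coefficients, with $\nabla_{x'}$ replaced by $i\xi$. It contains $\tilde x'$ only as a parameter.

We claim that $R^{(0)}$ maps $\mathcal S$ onto $\mathcal S$. Replace $\pa_{\tilde t}$ by $-i\tau$ with $\operatorname{Im}\tau<0$, and call the resulting operator on profiles $R^{(0)}(\tau)$. Let Schwartz sources and the boundary value $\zeta'|_{\tilde x_3=0}$ be given.

The equation for $R_1$ is then a Dirichlet problem with a unique Schwartz solution. In the fluid, $D_t$ acts as the nonzero number $i(U_0\cdot\xi-\tau)$. The equations for $R_3,R_4,R_5$ therefore reduce to a Neumann problem for $(\pa_{\tilde x_3}^2-1)\vartheta'$, which also has a unique Schwartz solution. Both solutions are analytic in $\tau$. For zero sources, one finds
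\[
D_t\vartheta'=-(\tau-U_0\cdot\xi)^2\,\zeta'\cdot\nu\qquad\text{on }\tilde x_3=0 .
\]
So the remaining equation, for $R_2$, is a $3\times3$ linear system for the boundary value of $\zeta'$, with matrix $\cM(\tau)$.

For large $y>0$, the Hermitian part of $\cM(-iy)$ is positive definite. Hence $\det\cM\not\equiv0$, and $R^{(0)}(\tau)^{-1}$ is meromorphic on Schwartz profiles. For a source profile $k$, the function
\[
i^j\,j!\operatorname*{Res}_{\tau=\tau_0}\ (\tau-\tau_0)^{-j-1}e^{-i\tau\tilde t}R^{(0)}(\tau)^{-1}k
\]
solves the equation with source $\tilde t^{\,j}e^{-i\tau_0\tilde t}k$. It is $e^{-i\tau_0\tilde t}$ times a polynomial in $\tilde t$ with Schwartz coefficients. This proves the claim.

A null vector of $\cM(\tau_0)$ gives a solution of $R^{(0)}=0$ whose solid profile $f_0$ is nonzero. Multiply it by $\chi_0(\tilde x')$, and use the claim to add finitely many corrections in powers of $\la^{-1/2}$. Finally, cut off at $t\approx\la^{-1/2}$ and $|x_3|\approx\la^{-1/2}$. The cutoff errors are $O(\la^{-\infty})$, because of the decay in $\tilde t$ and $\tilde x_3$.
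\end{proof}

\subsection{Nonexistence}
\begin{proof}[Proof of Theorem \ref{thm:ip}]
For $L\in\mathbb N$, let $A_L$ be the set of $\tilde v\in H^s_0(\Om)$ for which there is a solution on $[0,1/L]$ with $\|X\|_{(r)}\le L$ and $|D\bar\eta-I|\le\delta_1$. Here $\delta_1$ is a small fixed number. Each $A_L$ is closed, by weak compactness and Rellich's theorem. Their union is the set in the theorem. It suffices to show that each $A_L$ has empty interior.

Suppose that $A_L$ contains a ball. We may take its center in $C_c^\infty(\Om)$ and add the center to $v_0$. By Lemma \ref{lem:jet}, this changes neither the compatibility nor $\cM$. So we may assume that $A_L$ contains a neighborhood of $0$.

Put $\ell=\ell_1+10$ and $s'=2r-2\ell-3$. We take $\ell_0=3\ell+4$, so that $s'>s$ and $s'\ge r+\ell$. We use the real parts of the test functions of Lemma \ref{lem:wkb}, with $m=2r$, and keep the same letters for them. Choose $0\le\kappa_0\in C_c^\infty(-\infty,0)$ with $\kappa_0f_0\not\equiv0$, and let
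\[
\tilde v_\la=\la^{-s'}\kappa_0(\la x_3)\zeta'(0)\in C_c^\infty(\Om).
\]
Then $\|\tilde v_\la\|_k\lesssim\la^{k-s'}$, so $\tilde v_\la\in A_L$ for large $\la$. By assertion 3 of Lemma \ref{lem:wkb},
\begin{equation}\label{eq:low}
\int_\Om\varrho\,\tilde v_\la\cdot\zeta'(0)\gtrsim\la^{-s'-2}.
\end{equation}

Let $X^a+X$ be the corresponding solution. Lemma \ref{lem:jet} gives
\[
[\pa_t^jX]_4(0)\lesssim\la^{j+4+\ell_1-s'}\qquad(j\le r-6).
\]
Also, $[X]_{r-1}$ is bounded on $[0,1/L]$ uniformly in $\la$. Taylor's formula in time yields
\begin{equation}\label{eq:small}
[X]_4(t)\lesssim\sum_{j\le r-6}t^j\la^{j+4+\ell_1-s'}+t^{r-5}\lesssim\la^{\ell-r}(1+\la t)^r .
\end{equation}

Define $(\zeta,V,\vartheta)$ from $X$ by \eqref{eq:good}. Then $\zeta(0)=0$, $V(0)=0$ and $\pa_t\zeta(0)=\tilde v_\la$. Since $\Phi(X^a+X)=0$, the expression $\Phi'(X^a)X$ equals $-\Phi(X^a)$ plus a quadratic remainder. The residual $\Phi(X^a)$ and the coefficients of $l_4$ are flat. On the support of the test functions, the sources in \eqref{eq:green} therefore satisfy
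\[
\|f\|_0+|g|_0+\|F\|_0\lesssim t^{2r}+[X]_4^2\lesssim\la^{2\ell-2r}(1+\la t)^{2r}.
\]
The test functions decay like $e^{-\gamma\la t}$, so these sources contribute $O(\la^{2\ell-2r})$ to \eqref{eq:green}. The terms containing $R_i$ contribute $O(\la^{-2r})$. Together with \eqref{eq:low}, this gives
\[
\la^{2\ell-2r+1}=\la^{-s'-2}\lesssim\la^{2\ell-2r},
\]
which is false for large $\la$.
\end{proof}

\appendix
\section{Estimates related to the N-D operator}

\begin{proof}[Proof of Lemma \ref{lem:ND}]
By \eqref{eq:neu},
\[
\ip{\La h}{h'}=\int_{\Om'}H\nabla\psi[h]\cdot\nabla\psi[h'],\qquad
\ip{\La h}h=\sup_{\chi\in\dot H^1}\Big(2\ip h\chi-\int_{\Om'}H\nabla\chi\cdot\nabla\chi\Big).
\]
The trace map from $\dot H^1$ to $H^{1/2}(\Ga)$ is bounded and onto. This proves assertion 1.

For assertion 2, let $\psi=\psi[h]$, and let $\kappa$ be a cutoff in the distance to $\Ga$, equal to $1$ near $\Ga$. Taking $\chi=\kappa A^*\psi$ in \eqref{eq:neu} gives
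\[
\ip{\La h}{Ah}=-\ip{A^*\psi}h=\int_{\Om'}H\nabla\psi\cdot\nabla(\kappa A^*\psi).
\]
The difference $\nabla(\kappa A^*\psi)-\kappa A^*\nabla\psi$ is bounded in $L^2$ by the $H^1$ norm of $\psi$ near $\Ga$, and hence by $\|\nabla\psi\|_0$. Since $H$ is symmetric, $H\kappa A^*$ is skew-adjoint modulo an operator bounded on $L^2$. The integral is therefore $O(\|\nabla\psi\|_0^2)=O(|h|_{-1/2}^2)$.

For assertion 3, write $\La[H]=\operatorname{tr}\circ L_H^{-1}\circ\operatorname{tr}^*$. Here $L_H:\dot H^1\to(\dot H^1)^*$ is the operator of the form in \eqref{eq:neu}, and it is linear in $H$. Thus $\La[H]$ depends analytically on $H\in L^\infty$. Its $i$-th differential satisfies
\begin{equation}\label{eq:diff}
\big\|\La^{(i)}[H](H_1,\dots,H_i)\big\|_{H^{-1/2}\to H^{1/2}}\lesssim\prod_{j\le i}\|H_j\|_{L^\infty}.
\end{equation}
Clearly $[\pa_t,\La[H]]=\La'[H](\pa_tH)$.

The flow of a spatial field $Z$ preserves $\Om'$ and $\Ga$. Change variables in \eqref{eq:neu} by this flow, and differentiate with respect to its parameter. We obtain
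\[
[Z,\La[H]]=\La[H]\circ(\dv_\Ga Z)+\La'[H]\big(ZH-DZ\,H-H\,DZ^\top+(\dv Z)H\big).
\]
This identity holds for every $H$, so it can be differentiated in $H$ and iterated. Hence $\ad_Z^\beta\La$ is a sum of operators as in \eqref{eq:diff}, composed with multiplications by fixed smooth functions. In each term, the $H_j$ contain at most $|\beta|$ derivatives of $H$ in total. The interpolation inequalities for $C^k$ norms complete the proof.
\end{proof}

\end{document}
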